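# A 3/2-Approximation and an EPTAS for Batch Scheduling with Arbitrary Job Sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the NP-hard problem of scheduling jobs of arbitrary sizes on batch machines. Such a machine processes any set of jobs of total size at most 1 simultaneously, and is occupied for as long as the longest job of the set.

For the makespan on one machine with release dates, we give a polynomial-time 3/2-approximation. No smaller ratio is possible unless P = NP. The best earlier ratios were 5/3 without release dates and $2+\varepsilon$ with them. For the total weighted completion time, we give an efficient polynomial-time approximation scheme (EPTAS). It allows release dates, any number of identical machines and any number of incompatible job families.

Both results rest on one rounding theorem, which overfills only a bounded number of batches, each by one job. For the makespan, we collect the surplus jobs at essentially the price of the second longest batch of an optimal schedule. For the weighted completion time, we show that an additive approximation within one time horizon suffices, so that the surplus jobs can be postponed.

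## 1 Introduction

This paper determines how well two basic problems on batch machines with arbitrary job sizes can be approximated. An instance $I$ consists of $m$ identical machines and a set $J$ of $n$ jobs. Job $j$ has a rational size $s_j\in(0,1]$, and an integral processing time $p_j\ge1$, release date $r_j\ge0$ and weight $w_j\ge1$.

A *batch* is a set $B$ of jobs of total size at most 1. Its *length* is $p(B)=\max_{j\in B}p_j$. A *schedule* partitions the jobs into batches and runs each batch $B$ on some machine, without interruption, for $p(B)$ time units. A batch may start only when all its jobs are released, and a machine runs one batch at a time. The completion time $C_j$ of a job is the end of its batch. In the variant with *incompatible families*, the input also partitions $J$ into families, and every batch must lie within one family.

In three-field notation [12], our two problems are

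$$1\mid \text{p-batch},s_j,r_j\mid C_{\max}\qquad\text{and}\qquad \mathrm P\mid \text{p-batch},\text{incompat},s_j,r_j\mid \textstyle\sum w_jC_j .$$

The first contains bin packing, so no ratio below 3/2 is possible unless P = NP. The second is strongly NP-hard already for one machine, one family and unit processing times [7]. It therefore has no FPTAS unless P = NP.

### 1.1 Related Work

The model goes back to Uzsoy [23], who studied the makespan and the total completion time on one machine. Zhang, Cai, Lee and Wong [24] obtained ratio 7/4 for the makespan. They reached 3/2 when no job of size above 1/2 is shorter than a job of size at most 1/2. Dósa et al. [6] improved the general ratio to 17/10. They feed the jobs, longest first, to an online bin packing algorithm and inherit its absolute ratio. With the later algorithm of Balogh et al. [1] this gives 5/3, which is optimal for online bin packing. With release dates, Li, Li, Wang and Liu [18] achieved $2+\varepsilon$. On parallel machines, the approximation threshold for the makespan is already known to be 2 [6].

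Without release dates, the single-machine problem is the same as two-stage (shelf) strip packing. Caprara, Lodi and Monaci [2] gave an asymptotic approximation scheme for it. Because of the additive error, this does not determine the absolute ratio.

For the weighted completion time, Dobson and Nambimadom [5] gave a 2-approximation for the *batch loading and scheduling problem*. This is the case of one machine, no release dates, and a common processing time within each family. Epstein and Levin [7] gave a PTAS for its single-family case, known as min-weighted-sum bin packing; see also Sagnol [20]. Approximation schemes are also known when all sizes are equal, for example [4]. We know of no earlier scheme that allows both arbitrary sizes and arbitrary processing times, even on one machine with unit weights. Fowler and Mönch [10] survey the area.

### 1.2 Our Contribution

Below, $f$ denotes a computable function, which may differ between occurrences.

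**Theorem 1.** *For every $\varepsilon\in(0,1/2]$, an instance of $1\mid \text{p-batch},s_j,r_j\mid C_{\max}$ can be scheduled in time $f(\varepsilon)\,|I|^{O(1)}$ with makespan at most*
$$\min\{\tfrac32\,\mathrm{OPT},\ (1+\varepsilon)\,\mathrm{OPT}+p_{\max}\}.$$

Taking $\varepsilon=1/2$ gives a polynomial-time algorithm with the optimal ratio 3/2. This also settles the absolute ratio of two-stage strip packing.

**Theorem 2.** *For every $\varepsilon>0$, the problem $\mathrm P\mid \text{p-batch},\text{incompat},s_j,r_j\mid\sum w_jC_j$ has a $(1+\varepsilon)$-approximation with run time $f(\varepsilon)\,|I|^{O(1)}$.*

The numbers of machines and families are part of the input. The theorem covers the total completion time problem of [23] and improves the ratio 2 of [5] to $1+\varepsilon$. Both algorithms are deterministic.

**Organization of this work.** Section 2 introduces notation and an auxiliary assignment problem, and Section 3 outlines the ideas. Section 4 proves the rounding theorem for the assignment problem. Section 5 uses it to prove Theorem 1. Section 6 contains the structural results for the weighted completion time, which Section 7 turns into a proof of Theorem 2. Section 8 lists open questions.

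## 2 Preliminaries

**Notation.** For a job set $A$, we write $s(A)$ for its total size and $w(A)$ for its total weight. To *guess* an object means to try all possibilities for it.

### 2.1 Rounding Fractional Assignments

We use the rounding of Shmoys and Tardos in the following form, which is established in the proof of Theorem 2.1 of [21].

**Lemma 3 (Shmoys and Tardos [21]).** *Let $x$ be a fractional assignment of jobs to bins, so $x_{jb}\ge0$ and $\sum_b x_{jb}=1$. Let $a_{jb}\ge 0$ be loads and $c_{jb}$ costs. In polynomial time one can find an integral assignment that uses only pairs with $x_{jb}>0$ and costs at most $\sum c_{jb}x_{jb}$. In this assignment, every nonempty bin $b$ contains a job whose removal leaves load at most $\sum_j a_{jb}x_{jb}$.*

### 2.2 Slot Instances

Both algorithms guess an outline of the schedule and then fill it with jobs. The outline consists of *cells*, which hold one batch each, and *pools*, which hold many.

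**Definition 4 (Slot Instance).** A slot instance consists of jobs with sizes in $(0,1]$ and of *slots*, each of which is a cell or a pool.

- Each job $j$ has a set of *admissible* slots $k$, with costs $c_{jk}\ge0$. It is *fixed* if it has exactly one admissible slot.
- Each pool $k$ has a budget $\tau_k\ge0$, and a length $p_{jk}>0$ for each job that it admits. We write $p_k(B)=\max_{j\in B}p_{jk}$. The largest of these lengths is $P_k$, with $P_k=0$ if there is none.

An *assignment* maps every job to an admissible slot. It is *exact* if the jobs of each cell have total size at most 1, and the jobs of each pool $k$ can be partitioned into batches $B$ with $\sum_B p_k(B)\le\tau_k$.

To *fix* a job to a slot means to make all other slots inadmissible for it.

## 3 Technical Overview

We may stretch time slightly, but we may never exceed the capacity of a batch. Section 4 shows how close we can still come to an exact assignment. A pool exceeds its budget by a small factor and a constant number of batches. A cell receives at most one job too many, and this is never a fixed job. The constant does not depend on the number of slots, so we may choose it first and decide afterwards which batches become cells.

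For the makespan, let $T$ be a target and $\ell$ the length of the second longest batch of a schedule that meets it. All jobs longer than $\ell$ share one batch, so we can fix them. The surplus jobs then fit into one new batch of length at most $\ell\le T/2$ and a few very short batches. This leaves almost no room for error when $\ell$ is close to $T/2$. We therefore round only relative to the remaining time $\tau=T-p_{\max}-\ell$. The resulting makespan is at most $T+\ell+\varepsilon\tau\le\frac32T$.

For the weighted completion time, we work in phases with rapidly growing horizons. Each phase schedules some of the remaining jobs and pays a penalty for the others. We show that each phase may make an error proportional to its horizon times the entire remaining weight, because the penalty of the previous phase pays for it. Within a phase, we can thus fix a few heavy jobs and reject the light surplus jobs. This gives a short list of solutions for each family, and a linear program selects one from each list.

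## 4 Rounding for Slot Instances

**Theorem 5.** *For every $\alpha\in(0,1/2]$ there are an integer $D(\alpha)\ge1$ and an algorithm whose run time is $f(\alpha)$ times a fixed polynomial, with the following guarantee. Given a slot instance and a bound $V$, it either correctly reports that no exact assignment of cost at most $V$ exists, or returns an assignment of cost at most $V$ such that:*

1. *The jobs of each cell have total size at most 1 after the removal of at most one non-fixed job, the* surplus job *of the cell.*
2. *The jobs of each pool $k$ are partitioned into batches $B$ with $\sum_B p_k(B)\le(1+\alpha)\tau_k+D(\alpha)P_k$.*

Throughout this section, let $\delta=1/\lceil6/\alpha\rceil\le1/12$.

### 4.1 A Linear Relaxation

There is a variable $x_{jk}\ge0$ for each admissible pair. There is a variable $y_{kB}\ge0$ for each pool $k$ and each nonempty batch $B$ of jobs that $k$ admits. The program $\mathrm{LP}(\tau)$ is

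$$
\begin{aligned}
&\textstyle\sum_k x_{jk}=1 &&\text{for each job } j,\\
&\textstyle\sum_{j,k}c_{jk}x_{jk}\le V,\\
&\textstyle\sum_j s_jx_{jk}\le1&&\text{for each cell }k,\\
&\textstyle x_{jk}\le\sum_{B\ni j}y_{kB}&&\text{for each pool $k$ and each job $j$ it admits},\\
&\textstyle\sum_B p_k(B)\,y_{kB}\le\tau_k&&\text{for each pool }k.
\end{aligned}
$$

It is feasible whenever an exact assignment of cost at most $V$ exists. We solve it by approximate dual separation, following Karmarkar and Karp [17].

**Lemma 6.** *In time polynomial in the input size and $1/\delta$, one can either find a solution of $\mathrm{LP}((1+\delta)\tau)$ or conclude that $\mathrm{LP}(\tau)$ is infeasible.*

*Proof.* By Farkas' lemma, $\mathrm{LP}(\tau)$ is infeasible if and only if the following system has a solution with $v$ free and $\mu,z,\beta\ge0$:

$$
\begin{aligned}
&v_j\le\mu_0c_{jk}+\mu_ks_j\ \ (k\text{ a cell}),\qquad v_j\le\mu_0c_{jk}+z_{jk}\ \ (k\text{ a pool}),\\
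&\textstyle\sum_{j\in B}z_{jk}\le\beta_k\,p_k(B)\ \ \text{for each variable }y_{kB},\\
&\textstyle\sum_jv_j-\mu_0V-\sum_{\text{cells}}\mu_k-\sum_{\text{pools}}\tau_k\beta_k\ge1 .
\end{aligned}
$$

Run the ellipsoid method [13] on this system with budgets $(1+\delta)\tau$. The first and third lines are checked directly. For the second line, consider each pool $k$ and each of its lengths $\lambda$. Apply a knapsack FPTAS [16] to the jobs with $p_{jk}\le\lambda$, with profits $z_{jk}$. If it finds profit above $\beta_k\lambda$, we have a violated constraint.

Suppose that no violation is found at some point. Then $\sum_{j\in B}z_{jk}\le(1+\delta)\beta_kp_k(B)$ for all $k$ and $B$. Multiplying $\beta$ by $1+\delta$ solves the system for budgets $\tau$, so $\mathrm{LP}(\tau)$ is infeasible.

Otherwise the method ends with polynomially many constraints that have no common solution. Then $\mathrm{LP}((1+\delta)\tau)$ is feasible using only the corresponding variables $y_{kB}$, and we solve this smaller program. ∎

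### 4.2 From the Relaxation to Batches

We apply linear grouping [9] to jobs of similar length, as is usual in shelf packing [2]. As in [8], the groups are formed according to the fractional solution.

*Proof of Theorem 5.* Let $(x,y)$ be the solution from Lemma 6. We may assume $y\le1$.

**Preparing a pool.** Fix a pool and omit its index. Ignore the jobs with $x_j=0$ and delete them from all batches. The *levels* are the numbers $\lambda_i=P(1+\delta)^{-i}$ for $i\ge0$, and they satisfy $\sum_i\lambda_i\le2P/\delta$. Round each length up to the next level. Denote the rounded lengths of jobs and batches by $\bar p_j$ and $\bar p(B)$.

Call a job *large* if $s_j>\delta$, and *small* otherwise. From each batch $B$ in the support of $y$, remove every large job $j$ with $\bar p_j<\delta^2\bar p(B)$, and add $y_B$ to $y_{\{j\}}$. This preserves $x_j\le\sum_{B\ni j}y_B$. A batch has fewer than $1/\delta$ large jobs, so the total length grows by a factor of at most $1+\delta$. We now have

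$$\sum_j\bar p_js_jx_j\ \le\ \bar\tau:=\sum_B\bar p(B)\,y_B\ \le\ (1+\delta)^3\tau. \tag{1}$$

The *mass* of a job set is the sum of its values $x_j$. Let $a_i$ be $\delta^2$ times the mass of the large jobs of level $\lambda_i$. By (1),

$$\sum_i\lambda_ia_i\le\delta\bar\tau. \tag{2}$$

Go through the large jobs of level $\lambda_i$ by non-increasing size, and close a group as soon as its mass reaches $a_i$. This produces at most $\delta^{-2}$ groups $G_{i1},G_{i2},\dots$. Each has mass below $a_i+1$, and all but the last have mass at least $a_i$.

**Assigning the jobs.** Jobs that are fixed to a cell go to that cell. For all other jobs, apply Lemma 3 with the following bins:

- one bin for each cell, with loads $s_j$;
- one bin for each group of each pool, with loads 1;
- one bin for the small jobs of each level of each pool, with loads $s_j$.

Each remaining pair $(j,k)$ with $x_{jk}>0$ corresponds to exactly one bin, so $x$ is a fractional assignment to these bins. The resulting assignment costs at most $V$ and has property 1. It remains to form the batches of each pool.

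**Opening batches.** The *pattern* of a batch $B$ in the support consists of $\bar p(B)$ and the numbers $|B\cap G|$ for all groups $G$. The batch has fewer than $1/\delta$ large jobs, and their levels lie in $[\delta^2\bar p(B),\bar p(B)]$. Hence the number of patterns of any one length is at most a number $N_0$ that depends only on $\delta$.

For a pattern $\pi$, let $y_\pi$ be the sum of $y_B$ over the batches with this pattern. Open $\lceil y_\pi\rceil$ batches of its length. Together, the opened batches have length

$$\Lambda\le\bar\tau+2N_0P/\delta .$$

In each opened batch, reserve as many *places* for each group $G$ as the pattern prescribes. Each such place has the size of the smallest job of $G$. The remaining capacity is the *free space* of the batch. It is at least the total size of the small jobs in any batch of the support with that pattern.

**Packing the large jobs.** The bin of a group of level $\lambda_i$ received fewer than $a_i+2$ jobs. Every group has at least as many places as its mass. For $g\ge2$, a job of $G_{ig}$ fits into any place of $G_{i,g-1}$, and there are at least $a_i$ such places. So all but two of the jobs assigned to $G_{ig}$ find a place.

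Every other large job, including those assigned to $G_{i1}$, gets a batch of its own. At level $\lambda_i$ there are at most $a_i+2\delta^{-2}$ of these jobs. By (2), their batches have total length at most $\delta\bar\tau+4P/\delta^3$.

**Packing the small jobs.** At each level, give the small job singled out by Lemma 3 a batch of its own. This costs at most $2P/\delta$. For every $i$, the remaining small jobs with $\bar p_j\ge\lambda_i$ have total size at most

$$\sum_{j\text{ small},\ \bar p_j\ge\lambda_i}s_jx_j\ \le\sum_{B:\ \bar p(B)\ge\lambda_i}y_B\ s(\{j\in B: j\text{ small}\}).$$

The right side is at most the free space in the opened batches of length at least $\lambda_i$.

Sort these jobs and the opened batches by non-increasing rounded length. Fill the free spaces in this order by the wrap-around rule [19], cutting a job whenever a free space runs out. By the inequality above, every piece lands in a batch that is at least as long as its job.

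Now remove the jobs that were cut. At most one of them begins in each batch, so their lengths sum to at most $\Lambda$. Pack them in sorted order, $1/\delta$ jobs to a batch. Each of these batches except the first is no longer than the average job of its predecessor. Their total length is therefore at most $P+\delta\Lambda$.

Altogether, the batches of the pool have length at most

$$(1+\delta)\Lambda+\delta\bar\tau+\Big(\frac4{\delta^3}+\frac2\delta+1\Big)P\ \le\ (1+2\delta)(1+\delta)^3\tau+D(\alpha)P$$

for a suitable integer $D(\alpha)$. Finally, $(1+2\delta)(1+\delta)^3\le1+6\delta\le1+\alpha$. ∎

## 5 A 3/2-Approximation for the Makespan

We use dual approximation [15]. Set

$$\alpha=1/\lceil9/\varepsilon\rceil,\qquad D=D(\alpha),\qquad L=2+D/\alpha^2 .$$

Let $T\ge p_{\max}$ be an integral target. Let $\ell$ be zero or the processing time of some job, with $p_{\max}+\ell\le T$. We define

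$$\tau=T-p_{\max}-\ell,\qquad\gamma=\alpha\tau,\qquad q=\alpha\gamma/D,\qquad g=\gamma/L .$$

A job is *bulky* if $s_j>1/L$ and $p_j>g$.

### 5.1 Structuring a Schedule

**Definition 7 (Plan).** A plan is a sequence of at most $L$ cells and at most $1/\alpha$ pools, each with a *duration*. One cell, the *main cell*, has duration $p_{\max}$. The duration of any other cell is $\ell$, or a multiple of $g$ that is at most $\tau$. Every pool has duration $\gamma+q$. We write $\operatorname{tail}(k)$ for the total duration of slot $k$ and all later slots.

For given $T$ and $\ell$ there are at most $f(\varepsilon)$ plans. Each plan defines a slot instance with zero costs, lengths $p_j$ and budgets $\gamma+q$. Slot $k$ is admissible for job $j$ if

$$r_j+\operatorname{tail}(k)\le T+5\gamma \tag{3}$$

and, in addition, $p_j$ is at most the duration of $k$ (for a cell) or at most $q$ (for a pool).

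**Lemma 8.** *If $T\ge\mathrm{OPT}$, then for some $\ell$ the following hold. There are at most $L(2+L/\alpha)$ bulky jobs, and some plan has an exact assignment that puts all jobs with $p_j>\ell$ into the main cell.*

*Proof.* Take a schedule of makespan at most $T$. Let $B_1$ be a longest batch, let $B_2$ be a longest among the others, and put $\ell=p(B_2)$. If there is only one batch, put $\ell=0$. All jobs with $p_j>\ell$ lie in $B_1$. The batches other than $B_1$ and $B_2$ have total length at most $\tau$. In particular, there are none if $\tau=0$.

At most $L/\alpha$ of these other batches are longer than $g$, and every batch has fewer than $L$ bulky jobs. This proves the first claim.

Call a batch other than $B_1,B_2$ *short* if its length is at most $q$. Call all remaining batches *long*. There are at most $2+D/\alpha^2=L$ long batches, and each becomes a cell. The cells of $B_1$ and $B_2$ get their exact lengths as durations, and the cell of $B_1$ is the main cell. For the other cells, round the length up to a multiple of $g$.

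Go through the short batches in schedule order, skipping the long ones. Close a *run* as soon as its total length reaches $\gamma$. This gives at most $1/\alpha$ runs, each of length at most $\gamma+q$. Each run becomes a pool. Order all slots by the position of their last batch in the schedule.

It remains to verify (3). The durations of the cells exceed the lengths of their batches by at most $Lg=\gamma$ in total. Every run but the last has length at least $\gamma$, so the corresponding excess for the pools is at most $\gamma+q/\alpha\le2\gamma$.

Let job $j$ lie in batch $B$ of slot $k$. Let $t(B)$ be the total length of $B$ and all later batches, so that $r_j+t(B)\le T$. Suppose a batch precedes $B$ but belongs to $k$ or a later slot. Then it lies in a run that begins before $B$ and ends at or after $B$. There is at most one such run. Hence

$$\operatorname{tail}(k)\le t(B)+(\gamma+q)+3\gamma\le t(B)+5\gamma,$$

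which gives (3). ∎

### 5.2 The Algorithm

*Proof of Theorem 1.* For a target $T$, we do the following.

1. Guess $\ell$. Discard the guess if there are more than $L(2+L/\alpha)$ bulky jobs.
2. Guess a plan and a slot for each bulky job. Fix the bulky jobs accordingly, and fix all jobs with $p_j>\ell$ to the main cell.
3. Apply Theorem 5 with $V=0$. Discard the guess if no assignment is returned.
4. Remove the surplus jobs. Run the batches in the order of their slots, each as early as possible.
5. Append one batch for each surplus job with $p_j\le g$, and one batch containing all other surplus jobs.

There are at most $f(\varepsilon)(n+1)$ guesses. By Lemma 8, at least one is not discarded if $T\ge\mathrm{OPT}$. We bound the makespan for any guess that is not discarded.

By Theorem 5, the pools exceed their durations by at most

$$\tfrac1\alpha\big(\alpha(\gamma+q)+Dq\big)=2\gamma+q\le3\gamma$$

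in total. In Step 4, consider the last batch that starts at the release date of one of its jobs $j$, and let $k$ be its slot. From then on the machine is never idle. By (3), Step 4 therefore ends by time

$$r_j+\operatorname{tail}(k)+3\gamma\le T+8\gamma .$$

Again by (3), all surplus jobs are released by time $T+8\gamma$.

There are at most $L$ surplus jobs. Those with $p_j\le g$ need time at most $Lg=\gamma$. The others are not fixed, so they have $s_j\le1/L$ and $p_j\le\ell$. They therefore form a batch of length at most $\ell$. The makespan is at most

$$T+9\gamma+\ell\le T+\ell+\varepsilon\tau .$$

This is at most $(1+\varepsilon)T+p_{\max}$. Since $\tau\le T-2\ell$ and $\varepsilon\le1/2$, it is also at most $\frac32T$.

The optimum is an integer between $p_{\max}$ and $\max_jr_j+\sum_jp_j$. Binary search finds a target $T$ for which the procedure succeeds, and such that either $T=p_{\max}$ or the procedure fails for $T-1$. In both cases $T\le\mathrm{OPT}$. ∎

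## 6 Structural Insights on the Weighted Completion Time

From now on there are $m$ machines, and every batch lies within one family.

### 6.1 Reduction to One Horizon

A *partial schedule* $\sigma$ of a job set $R$ schedules some jobs of $R$ and *rejects* the others. For a horizon $T>0$, let

$$\operatorname{cost}_T(\sigma)=\sum_{j\text{ scheduled}}w_jC_j+6T\sum_{j\text{ rejected}}w_j .$$

Let $\operatorname{opt}_T(R)$ be the minimum of this cost over partial schedules of makespan at most $T$. Section 7 completes the proof of the following statement.

**Proposition 9.** *Given $R$, $T$ and $\theta\in(0,1]$, one can compute a partial schedule $\sigma$ of $R$ with makespan at most $2T$ and*
$$\operatorname{cost}_T(\sigma)\le\operatorname{opt}_T(R)+\theta\,T\,w(R).$$
*The run time is $f(\theta)$ times a fixed polynomial in the input size.*

We first show that this suffices. We use the shifted, widely spaced restart times of Sitters [22]. In place of his dynamic program, we treat the phases one after another, as in the framework of Hall et al. [14].

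**Lemma 10.** *Proposition 9 implies Theorem 2.*

*Proof.* Let $h=\lceil12/\varepsilon\rceil$ and $\theta=2^{-h}$. Guess an offset $o\in\{0,\dots,h-1\}$, and set $T_i=2^{o+(i-1)h}$ for $i\ge0$. Then $T_0<1$ and $\theta T_i=T_{i-1}$.

Start with $R_1=J$. In phase $i\ge1$, apply Proposition 9 to $R_i$ with horizon $T_i$, and delay the resulting partial schedule by $4T_{i-1}$. It then lies within $[4T_{i-1},4T_i]$, so the phases do not overlap. Let $R_{i+1}$ be the set of rejected jobs, and stop when it is empty.

Write $\rho_i=w(R_i)$. Let $A_i$ be the weighted completion time of the jobs scheduled in phase $i$, before the delay. With $Z=\sum_{i\ge1}T_{i-1}\rho_i$, the value of our schedule is at most $\sum_iA_i+4Z$.

Fix an optimal schedule of makespan at most $H=\max_jr_j+\sum_jp_j$, with completion times $C_j^*$. If $T_i\ge H$, then $6T_i\rho_{i+1}\le(H+T_{i-1})\rho_i$, and so $\rho_{i+1}\le\rho_i/3$. Hence there are $O(1+\log H+\log w(J))$ phases.

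Let $W^*(t)$ be the total weight of the jobs with $C_j^*>t$. Let $O_i$ be the sum of $w_jC_j^*$ over the jobs with $T_{i-1}<C_j^*\le T_i$. Restricting the optimal schedule to the jobs of $R_i$ with $C^*_j\le T_i$ shows that

$$\operatorname{opt}_{T_i}(R_i)\le T_{i-1}\rho_i+O_i+6T_iW^*(T_i).$$

Proposition 9 therefore gives

$$A_i+6T_i\rho_{i+1}\le O_i+2T_{i-1}\rho_i+6T_iW^*(T_i).$$

Sum this over all phases. We have $\sum_{i\ge1}T_i\rho_{i+1}=Z-T_0\rho_1$, and $\rho_1=W^*(T_0)$ because $T_0<1$. It follows that

$$\sum_iA_i+4Z\le\mathrm{OPT}+6\sum_{i\ge0}T_iW^*(T_i).$$

Over all $h$ offsets together, each power of two occurs at most once as some $T_i$. Moreover,

$$\sum_{e\in\mathbb Z}2^eW^*(2^e)=\sum_jw_j\sum_{e:\,2^e<C_j^*}2^e\le2\,\mathrm{OPT}.$$

So the best offset gives value at most $(1+12/h)\,\mathrm{OPT}\le(1+\varepsilon)\,\mathrm{OPT}$. ∎

### 6.2 Replacing Machines by Windows

Fix $R$, $T$ and $\theta$. Let $W=w(R)$ and $\eta=1/\lceil70/\theta\rceil$.

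The intervals $(\eta^{2i+1}T,\eta^{2i-1}T]$ for $i=1,\dots,1/\eta$ are disjoint. Choose $i$ such that the jobs with processing time in the $i$-th interval have total weight at most $\eta W$. Rescale time so that $T=\eta^{-2i}$. These *medium* jobs are then exactly those with $\eta<p_j\le1/\eta$. The number $T'=(1+3\eta)T$ is an integer, bounded in terms of $\eta$, and $\eta T\ge3$.

We use two kinds of *windows*.

- There is a *solo window* $t=[a,b)$ for all integers $0\le a<b\le T'$. It admits the jobs with $r_j\le a$ and $p_j\le b-a$. We set $p_{jt}=1$.
- There is a *shared window* $t=[z,z+1)$ for each integer $0\le z<T'$. It admits the jobs with $r_j\le z$ and $p_j\le\eta$. We set $p_{jt}=\max\{p_j,\eta/n\}$.

The number $\kappa$ of windows is bounded in terms of $\eta$. As before, $p_t(B)=\max_{j\in B}p_{jt}$.

**Definition 11 (Loading).** A loading $X$ of a job set rejects some jobs and partitions the others into batches. It gives each batch a window that admits all its jobs.

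The *usage* $u_t(X)$ is the sum of $p_t(B)$ over the batches with window $t$. For a solo window, this is the number of its batches. A job in a window that ends at $b$ costs $bw_j$, and a rejected job costs $6Tw_j$. The total is $\operatorname{cost}(X)$.

Write $u_z$ for the usage of the shared window $[z,z+1)$. The loading is *$\beta$-feasible* if

$$\sum_{\text{solo }t\,\supseteq\,[z,z+1)}u_t(X)+\frac{u_z(X)}\beta\le m\qquad\text{for }z=0,\dots,T'-1. \tag{4}$$

The next two lemmas translate between partial schedules and loadings.

**Lemma 12.** *The set $R$ has a $(1+2\eta)$-feasible loading of cost at most $\operatorname{opt}_T(R)+9\eta TW$.*

*Proof.* Take a partial schedule that attains $\operatorname{opt}_T(R)$, and reject its medium jobs. This costs at most $6\eta TW$. Now every batch is either *short*, of length at most $\eta$, or *long*, of length above $1/\eta$. Each machine has at most $\eta T$ long batches.

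Let batch $B$ start at time $S$, after $\nu$ long batches on its machine, and put $d=\lfloor S\rfloor+2\nu$. If $B$ is short, give it the shared window $[d+1,d+2)$. If $B$ is long, give it the solo window $[d+2,d+2+\lceil p(B)\rceil)$. The window admits all jobs of $B$. It ends at most $2\nu+3\le3\eta T$ after the end of $B$, which proves the cost bound.

Let $B'$ be a later batch on the same machine, with corresponding value $d'\ge d$. There are three cases.

- If $B$ is long, then $d'\ge d+\lceil p(B)\rceil+1$, and the two windows are disjoint.
- If $B$ is short and $B'$ is long, the windows are disjoint because $d'+2\ge d+2$.
- If both are short, the windows are disjoint unless $d=d'$. In that case, both batches start in $[\lfloor S\rfloor,\lfloor S\rfloor+1)$.

Thus the batches of one machine that share a window have total length at most $1+\eta$. Raising processing times to $\eta/n$ adds at most $\eta$. For $\beta=1+2\eta$, each machine therefore contributes at most 1 to the left side of (4). ∎

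**Lemma 13.** *From a $(1+8\eta)$-feasible loading $X$ of $R$, one can efficiently construct a partial schedule $\sigma$ with makespan at most $2T$ and $\operatorname{cost}_T(\sigma)\le\operatorname{cost}(X)+18\eta TW$.*

*Proof.* View each batch with a solo window as a copy of that interval. By (4), at most $m$ of these intervals contain any one point. Greedy interval coloring places them on the $m$ machines without overlap.

Again by (4), at least $u_z(X)/(1+8\eta)$ machines are then free during $[z,z+1)$. Distribute the batches of this shared window over the free machines, always choosing a least loaded one. Each machine receives total length at most $1+8\eta+\eta$.

Stretch the time axis by $1+9\eta$. All batches now fit into their stretched windows, and release dates are respected. A job whose window ended at $b$ completes by $(1+9\eta)b\le b+18\eta T$. The makespan is at most $(1+9\eta)(1+3\eta)T\le2T$. ∎

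## 7 The Approximation Scheme

Usage and cost are additive over the families. We first treat each family separately and then combine the results.

### 7.1 A Single Family

**Lemma 14.** *Let $F\subseteq R$ be the jobs of one family. In time $f(\eta)$ times a fixed polynomial, one can compute a list of at most $f(\eta)(1+\log n)^\kappa$ loadings of $F$ with the following property. For every loading $X$ of $F$, the list contains a loading $X'$ such that*

1. *$u_t(X')\le u_t(X)$ for each solo window $t$;*
2. *$u_t(X')\le(1+5\eta)\,u_t(X)$ for each shared window $t$;*
3. *$\operatorname{cost}(X')\le\operatorname{cost}(X)+37\eta T\,w(F)$.*

*Proof.* Let $D=D(\eta)$ and $N=D/\eta$. We describe the guesses that are correct for $X$. The list consists of the loadings obtained over all guesses.

**Slots.** A nonzero usage lies in $[\eta/n,n]$. For each window $t$, we can therefore guess a number $\tau_t$ with

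$$u_t(X)\le\tau_t\le(1+\eta)\,u_t(X)$$

from $O(\eta^{-1}\log(n/\eta))$ candidates. A window with $\tau_t=0$ gets no slots.

In any other window $t$, fewer than $N$ batches of $X$ have $p_t(B)>\tau_t/N$. Guess their number and their values $p_t(B)$, rounded up to multiples of $\eta\tau_t/N$. Create a cell for each of them, with the rounded value as its duration. The cell admits those jobs admitted by $t$ for which $p_{jt}$ is at most this duration.

Also create one pool for $t$, with lengths $p_{jt}$. It admits those jobs admitted by $t$ for which $p_{jt}\le\tau_t/N$. Its budget is $(1+\eta)\tau_t$ minus the total duration of the cells of $t$. Rounding added at most $\eta\tau_t$, so this budget suffices for the other batches of $X$ in $t$.

In all slots of a window that ends at $b$, job $j$ costs $bw_j$. Rejection is modeled by one more pool, which admits all jobs and has unit lengths, budget $n$ and costs $6Tw_j$.

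**Heavy jobs and cost.** Fewer than $N\kappa/\eta$ jobs have weight above $\eta w(F)/(N\kappa)$. Guess their slots and fix them. Also guess the smallest multiple $V$ of $\eta Tw(F)$ with $V\ge\operatorname{cost}(X)$. Since $\operatorname{cost}(X)\le6Tw(F)$, there are at most $6/\eta+1$ candidates. The total number of guesses is as claimed.

**Rounding.** For the correct guesses, $X$ yields an exact assignment of cost at most $V$. So Theorem 5, applied with $\alpha=\eta$, returns an assignment. Reject its surplus jobs. There are at most $N\kappa$ of them and none is fixed, so their total weight is at most $\eta w(F)$. In the resulting loading, window $t$ has usage

$$u'_t\le(1+\eta)^2\tau_t+D\tau_t/N=\big((1+\eta)^2+\eta\big)\tau_t\le(1+5\eta)\,u_t(X).$$

In each solo window, keep only the $\lceil u_t'/(1+5\eta)\rceil$ heaviest batches and reject the others, as is done with extra bins for multiple knapsack [3]. Since $u_t(X)$ is an integer, at most $u_t(X)$ batches remain. This step rejects weight at most $5\eta w(F)$.

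The final loading $X'$ has properties 1 and 2. Its cost is at most

$$V+6T\cdot6\eta w(F)\le\operatorname{cost}(X)+37\eta T\,w(F). \qquad ∎$$

### 7.2 Combining the Families

It remains to select one loading from each list. We use enumeration and a basic solution, in the manner of Frieze and Clarke [11].

*Proof of Proposition 9.* Compute the list of Lemma 14 for every family. Apply that lemma to each family's part of the loading from Lemma 12. Since $(1+2\eta)(1+5\eta)\le1+8\eta$, some selection from the lists is $(1+8\eta)$-feasible and costs at most

$$\operatorname{opt}_T(R)+46\eta TW. \tag{5}$$

Call a family *heavy* if its weight exceeds $\eta W/T'$, and *light* otherwise. There are fewer than $T'/\eta$ heavy families, and we guess their loadings in this selection. The number of guesses is at most $\big(f(\eta)(1+\log n)^\kappa\big)^{T'/\eta}$. This is at most $n$ times a function of $\eta$.

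For each light family $F$ and each loading $X$ in its list, introduce a variable $\xi_{F,X}\ge0$, with $\sum_X\xi_{F,X}=1$. Minimize the total cost subject to the $T'$ constraints (4) for $\beta=1+8\eta$. The heavy families enter as constants. For the correct guess, this linear program has value at most (5).

In a basic optimal solution, the number of positive variables exceeds the number of light families by at most $T'$. So at most $T'$ families have more than one positive variable. Reject all their jobs. This increases no usage and adds at most $6\eta TW$ to the cost.

We now have a $(1+8\eta)$-feasible loading of $R$ of cost at most $\operatorname{opt}_T(R)+52\eta TW$. Lemma 13 turns it into a partial schedule of makespan at most $2T$ and cost at most

$$\operatorname{opt}_T(R)+70\eta TW\le\operatorname{opt}_T(R)+\theta TW .$$

We return the cheapest partial schedule found over all guesses. ∎

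Together with Lemma 10, this proves Theorem 2.

## 8 Conclusion

Unless P = NP, the best polynomial-time ratio for the makespan of a batch machine with arbitrary job sizes is exactly 3/2, with or without release dates. The total weighted completion time admits an EPTAS, even with parallel machines, release dates and incompatible families.

The constants in our run times are very large, and a fast combinatorial 3/2-approximation would be valuable. We also leave open whether ratio 3/2 can be reached when release dates and incompatible families occur together, and whether Theorem 2 extends to machines that differ in both speed and capacity.

## References

[1] J. Balogh, J. Békési, G. Dósa, J. Sgall, and R. van Stee. The optimal absolute ratio for online bin packing. *J. Comput. Syst. Sci.*, 102:1–17, 2019.

[2] A. Caprara, A. Lodi, and M. Monaci. An approximation scheme for the two-stage, two-dimensional bin packing problem. In *Proc. IPCO 2002*. Extended version in *Math. Oper. Res.*, 30(1):150–172, 2005.

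[3] C. Chekuri and S. Khanna. A polynomial time approximation scheme for the multiple knapsack problem. *SIAM J. Comput.*, 35(3):713–728, 2005.

[4] X. Deng, H. Feng, G. Li, and G. Liu. A PTAS for minimizing total completion time of bounded batch scheduling. *Int. J. Found. Comput. Sci.*, 13(6), 2002.

[5] G. Dobson and R. S. Nambimadom. The batch loading and scheduling problem. *Oper. Res.*, 49(1):52–65, 2001.

[6] G. Dósa, Z. Tan, Z. Tuza, Y. Yan, and C. Sik Lányi. Improved bounds for batch scheduling with nonidentical job sizes. *Nav. Res. Logist.*, 61:351–358, 2014.

[7] L. Epstein and A. Levin. Minimum weighted sum bin packing. In *Proc. WAOA 2007*.

[8] Y. Fairstein, A. Kulik, and H. Shachnai. Modular and submodular optimization with multiple knapsack constraints via fractional grouping. In *Proc. ESA 2021*.

[9] W. Fernandez de la Vega and G. S. Lueker. Bin packing can be solved within $1+\varepsilon$ in linear time. *Combinatorica*, 1(4):349–355, 1981.

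[10] J. W. Fowler and L. Mönch. A survey of scheduling with parallel batch (p-batch) processing. *Eur. J. Oper. Res.*, 298:1–24, 2022.

[11] A. M. Frieze and M. R. B. Clarke. Approximation algorithms for the $m$-dimensional 0–1 knapsack problem: worst-case and probabilistic analyses. *Eur. J. Oper. Res.*, 15(1):100–109, 1984.

[12] R. L. Graham, E. L. Lawler, J. K. Lenstra, and A. H. G. Rinnooy Kan. Optimization and approximation in deterministic sequencing and scheduling: a survey. *Ann. Discrete Math.*, 5:287–326, 1979.

[13] M. Grötschel, L. Lovász, and A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.

[14] L. A. Hall, A. S. Schulz, D. B. Shmoys, and J. Wein. Scheduling to minimize average completion time: off-line and on-line approximation algorithms. *Math. Oper. Res.*, 22(3):513–544, 1997.

[15] D. S. Hochbaum and D. B. Shmoys. Using dual approximation algorithms for scheduling problems: theoretical and practical results. *J. ACM*, 34(1):144–162, 1987.

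[16] O. H. Ibarra and C. E. Kim. Fast approximation algorithms for the knapsack and sum of subset problems. *J. ACM*, 22(4):463–468, 1975.

[17] N. Karmarkar and R. M. Karp. An efficient approximation scheme for the one-dimensional bin-packing problem. In *Proc. FOCS 1982*, pages 312–320.

[18] S. Li, G. Li, X. Wang, and Q. Liu. Minimizing makespan on a single batching machine with release times and non-identical job sizes. *Oper. Res. Lett.*, 33(2):157–164, 2005.

[19] R. McNaughton. Scheduling with deadlines and loss functions. *Manage. Sci.*, 6(1):1–12, 1959.

[20] G. Sagnol. Improved analysis of two algorithms for min-weighted sum bin packing. arXiv:2304.02498, 2023.

[21] D. B. Shmoys and É. Tardos. An approximation algorithm for the generalized assignment problem. *Math. Program.*, 62:461–474, 1993.

[22] R. Sitters. Polynomial time approximation schemes for the traveling repairman and other minimum latency problems. In *Proc. SODA 2014*. arXiv:1307.4289.

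[23] R. Uzsoy. Scheduling a single batch processing machine with non-identical job sizes. *Int. J. Prod. Res.*, 32(7):1615–1635, 1994.

[24] G. Zhang, X. Cai, C.-Y. Lee, and C. K. Wong. Minimizing makespan on a single batch processing machine with nonidentical job sizes. *Nav. Res. Logist.*, 48(3):226–240, 2001.
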